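\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}
\title{On the maximal number of subpartitions of a partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Stanley asked how many subpartitions a partition of $n$ can have. I. Corwin and S. Parekh found the maximum up to a factor $e^{o(\sqrt n)}$. We determine it up to a bounded factor: it has order $n^{2/3}\exp(\pi\sqrt{2n/3}-cn^{1/6})$, where $c=9.052\ldots$ is given explicitly in terms of the first zero of the Airy function. We also prove the corresponding formula for chains of subpartitions of any fixed length.
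\end{abstract}

\maketitle

\section{Introduction and statement of results}

A partition $\mu$ is a subpartition of $\lambda$, written $\mu\subseteq\lambda$, if the Young diagram of $\lambda$ contains that of $\mu$. For $k\in\N$, let $S_k(\lambda)$ denote the number of chains
\begin{equation}\label{chain}
\lambda\supseteq\mu^{1}\supseteq\mu^2\supseteq\cdots\supseteq\mu^{k},
\end{equation}
and set
\[
M_k(n):=\max_{|\lambda|=n}S_k(\lambda).
\]
For example, $M_1(3)=5$, the subpartitions of $(2,1)$ being $\emptyset$, $(1)$, $(2)$, $(1,1)$, and $(2,1)$. The problem of maximizing the number of subpartitions arose in a discussion between G.~Martin and R.~Stanley (see \cite{CP}). In response to Stanley's question, Corwin and Parekh \cite[Theorems 1.1 and 1.2]{CP} used large deviation estimates to show that
\begin{equation}\label{CPresult}
M_k(n)=\exp\left(k\pi\sqrt{\frac{2n}{3}}-o\left(\sqrt n\right)\right),
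\end{equation}
and that the maximizing diagrams approach Vershik's limit shape \cite{Ve}. The main term in \eqref{CPresult} is the same as for the number of all $k$-tuples of partitions of size at most $n$. Thus the entire effect of the containment conditions lies in the error term, which to our knowledge has not been improved. For the related problem of maximizing the number of standard Young tableaux, Aggarwal and Elboim \cite{AE} recently proved the existence of a second-order constant.

In this paper we find the exact order of magnitude of $M_k(n)$. Let $-\omega_1>-\omega_2>\cdots$ be the zeros of the Airy function $\Ai$, so that $\omega_1=2.3381\ldots$, and put
\[
\Omega_k:=\omega_1+\cdots+\omega_k,\qquad C:=(6\pi)^{\frac16}\frac{\Gamma\left(\frac13\right)}{\Gamma\left(\frac56\right)}=3.871\ldots.
\]

\begin{theorem}\label{main}
For fixed $k\in\N$ we have, as $n\to\infty$,
\[
M_k(n)\asymp n^{\frac{k(3k+1)}{6}}\exp\left(k\pi\sqrt{\frac{2n}{3}}-C\,\Omega_k\,n^{\frac16}\right).
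\]
In particular,
\[
\log M_1(n)=\pi\sqrt{\frac{2n}3}-C\omega_1n^{\frac16}+\frac23\log n+O(1).
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[(i)] The lower bound comes from an explicit partition, given in Section \ref{seclower}. We do not prove that the quotient of the two sides in Theorem \ref{main} converges.
\item[(ii)] The number $S_1(\lambda)$ is the size of the interval $[\emptyset,\lambda]$ in Young's lattice. Hence $M_1(n)$ is the largest Euler characteristic of an $n$-dimensional Schubert variety in a Grassmannian. More generally, $S_k(\lambda)$ counts plane partitions supported in $\lambda$ with entries at most $k$.
\end{enumerate}
\end{remarks}

We view a chain \eqref{chain} as $k$ ordered random walks which are attracted to the boundary of $\lambda$ but may not cross it. The role of Airy functions for a parabolic barrier is known from work of Groeneboom \cite{Gr} and Ferrari and Spohn \cite{FS}. Transfer operators for walks with an area tilt, and their approximation by Airy functions and determinants of these, were studied in \cite{ISV,IVW}. Ott and Velenik \cite{OV} found the order of the stretched exponential correction for a walk above a given smooth concave barrier whose slope avoids the extreme values. Our problem has two further difficulties. The upper bound has to hold for every barrier, however irregular. Moreover, the power of $n$ comes from the two long tails of the diagram, where the slope degenerates.

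A single step of the walks has a norm which does not depend on the barrier. This already gives the term $C\Omega_kn^{1/6}$, but with a power of $n$ which is too large by $n^{k/3}$. To remove this factor, we smooth the barrier by a discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL}, and we then show that a nearly straight barrier causes a definite additional loss.

Section \ref{secgen} expresses $S_k(\lambda)$ in terms of transfer operators. In Section \ref{secprelim}, we approximate their singular values and collect facts on equidistribution and log-concavity. Section \ref{secstraight} treats nearly straight barriers. The upper and lower bounds in Theorem \ref{main} are proved in Sections \ref{secupper} and \ref{seclower}, respectively.

\section{Generating functions for chains of subpartitions}\label{secgen}

\subsection{Notation}
Throughout, $k$ is fixed, implied constants may depend on $k$, and $q:=e^{-t}$ with $t>0$ small. For $j\in\N_0$ define
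\[
p_j:=\frac{q^{j-\frac12}}{1+q^{j-\frac12}},\qquad
w_j:=\left(\frac{p_j(1-p_j)}{2t}\right)^{\frac13},\qquad
H(j):=\sum_{l>j}p_l.
\]
For $j\ge1$ we have $p_j<\frac12$, the sequences $p_j$ and $w_j$ decrease, and
\begin{equation}\label{sizes}
p_j\asymp tw_j^3\asymp tH(j)\asymp e^{-tj},\qquad tw_j^3\le\frac18 .
\end{equation}
Replacing $j$ by $j+r$ changes $p_j$ and $w_j$ by factors $e^{O(t|r|)}$.

Let $W$ be a large constant depending only on $k$, and let $J$ be the largest index with $w_J\ge W$. Then
\begin{equation}\label{Jsize}
tJ=\log\frac1t+O(1).
\end{equation}
The constants in our estimates for a single step, or for at most $1/t$ steps inside $[0,J]$, do not depend on $W$. We may therefore take $W$ large in terms of them.

\subsection{Transfer operators}
A \emph{boundary} is an integer-valued function $h$ on an interval of integers whose steps
\[
a_j:=h(j-1)-h(j)
\]
lie in $\{0,1\}$. For a partition $\lambda$, let $h_\lambda(j)$ be the number of its cells $(r,c)$ with $c-r=j$. Then $h_\lambda$ is a boundary on $\N_0$, and $h_\lambda(-j)=h_{\lambda'}(j)$, where $\lambda'$ is the conjugate partition. In this way partitions correspond bijectively to pairs of eventually vanishing boundaries on $\N_0$ which agree at $0$. Moreover, $\mu\subseteq\lambda$ if and only if $h_\mu\le h_\lambda$ on $\Z$.

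We regard $\ell^2(\N_0)$ as a subspace of $\ell^2(\Z)$. Given a boundary, define $K_j:\ell^2(\Z)\to\ell^2(\N_0)$ and $D:\ell^2(\N_0)\to\ell^2(\N_0)$ by
\[
(K_jf)(g):=(1-p_j)f(g-a_j)+p_jf(g-a_j+1),\qquad (Df)(g):=q^gf(g)\qquad(g\ge0),
\]
and put
\[
T_j:=DK_j,\qquad \bT_j:=q^{-\binom k2}\,{\textstyle\bigwedge^k}T_j .
\]
We identify $\bigwedge^k\ell^2(\Z)$ with the $\ell^2$-space on strictly increasing $k$-tuples. Then $\bigwedge^k\ell^2(\N_0)=\ell^2(\cG)$, where
\[
\cG:=\left\{g\in\Z^k:0\le g_1<\cdots<g_k\right\}.
\]
For $g\in\cG$ we write $[g]:=g_1+\cdots+g_k-\binom k2\ge0$.

As in the work of Fristedt \cite{Fr} and Vershik \cite{Ve}, we replace counting by independent random variables. Let $b_{i,l}\in\{0,1\}$, for $1\le i\le k$ and $l\ge1$, be independent with mean $p_l$. Given $\lambda$, set
\[
g_i(j):=h_\lambda(j)-\sum_{l>j}b_{i,l}+i-1,
\]
and define for $j\in\N_0$
\begin{equation}\label{defU}
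U_j(g):=\E\left[q^{\sum_{l\ge j}[g(l)]}\,;\ g(j)=g\text{ and }g(l)\in\cG\text{ for all }l\ge j\right].
\end{equation}
The vector $U_j$ is non-negative, non-zero, and finitely supported, and $\|U_j\|\le1$. We write $U_j'$ for the corresponding vector of $\lambda'$.

\begin{lemma}\label{transfer}
The matrix $\bT_j$ has non-negative entries, and $U_{j-1}=\bT_jU_j$ for the boundary $h_\lambda$. Moreover,
\[
S_k(\lambda)\ll e^{kt|\lambda|+\frac{k\pi^2}{6t}}\|U_1\|\,\|U_1'\|,
\]
and if $\lambda=\lambda'$, then
\[
S_k(\lambda)\gg e^{kt|\lambda|+\frac{k\pi^2}{6t}}\|U_0\|^2.
\]
\end{lemma}

\begin{proof}
Since $T_j$ is supported on two adjacent diagonals, only the identity permutation contributes to any of its minors. This is a simple case of the Karlin--McGregor formula \cite{KM}. Thus
\begin{equation}\label{entries}
\bT_j(g,g')=q^{[g]}\prod_{i=1}^kp_j^{b_i}(1-p_j)^{1-b_i}
\end{equation}
if $g\in\cG$ and all $b_i:=g_i'-g_i+a_j$ lie in $\{0,1\}$, and the entry vanishes otherwise. This gives the recursion.

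For any partition $\mu$ we have
\[
\frac12h_\mu(0)+\sum_{j\ge1}h_\mu(j)=\sum_{j\ge1}\left(j-\frac12\right)\left(h_\mu(j-1)-h_\mu(j)\right).
\]
Hence $q$ raised to this power is $P:=\prod_{j\ge1}(1+q^{j-1/2})$ times the probability that $(b_{1,j})_{j\geq 1}$ is the sequence of steps of $h_\mu$. For each chain \eqref{chain}, write $q^{k|\lambda|}=\prod_iq^{|\mu^i|}q^{|\lambda|-|\mu^i|}$ and split the diagrams along the main diagonal. Summing over all chains yields
\[
q^{k|\lambda|}S_k(\lambda)=P^{2k}\sum_{g\in\cG}q^{-[g]}U_0(g)U_0'(g).
\]
Comparison with an integral shows that $\log P=\frac{\pi^2}{12t}+O(1)$. Both bounds now follow, because $q^{[g]}\le1$, $q^{-[g]}U_0(g)=(\bigwedge^kK_1\,U_1)(g)$, and $\|K_1\|\le1$.
\end{proof}

\section{Preliminaries and some spectral approximations}\label{secprelim}

\subsection{Airy functions and singular values}
We first consider one step $1\le j\le J$ and drop the index $j$. For $f\in\ell^2(\N_0)$ put $(\nabla f)(g):=f(g)-f(g-1)$ for $g\ge0$, where $f(-1)=0$. As $p(1-p)=2tw^3$, a direct calculation gives
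\begin{equation}\label{KK}
KK^*=I-2tw^3\,\nabla^*\nabla
\end{equation}
for both values of $a$. In particular, the singular values $s_1(T)\ge s_2(T)\ge\cdots$ of the compact operator $T$ do not depend on the boundary. Define on $\ell^2(\N_0)$
\[
\cH:=tw^3\,\nabla^*\nabla+\frac12\left(I-D^2\right).
\]

\begin{lemma}\label{energy}
If $u\in\ell^2(\Z)$ and $f:=Ku\ne0$, then
\[
\|Tu\|\le\|u\|\exp\left(-\frac{\langle\cH f,f\rangle}{\|f\|^2}\right).
\]
\end{lemma}

\begin{proof}
We may assume that $\|f\|=1$. Then $1=\langle K^*f,u\rangle^2\le\|u\|^2(1-2tw^3\|\nabla f\|^2)$ by \eqref{KK}, while $\|Tu\|^2=1-\langle(I-D^2)f,f\rangle$. Now use $1-x\le e^{-x}$.
\end{proof}

The functions $\psi_i(x):=\Ai(x-\omega_i)/\Ai'(-\omega_i)$ satisfy
\[
\psi_i''=(x-\omega_i)\psi_i,\qquad\psi_i(0)=0,\qquad\psi_i'(0)=1.
\]
They form an orthonormal basis of $L^2(0,\infty)$, and they and their derivatives decay faster than any exponential. Set
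\[
\psi_{i,w}(g):=w^{-\frac12}\psi_i\left(\frac{g+1}{w}\right)\qquad(g\ge0).
\]
By Euler--Maclaurin summation, $\langle\psi_{i,w},\psi_{l,w}\rangle=\delta_{il}+O(w^{-2})$. Error terms for vectors always refer to the $\ell^2$-norm.

\begin{lemma}\label{spectrum}
For $1\le i\le k+1$, the $i$th lowest point of the spectrum of $\cH$ is a simple eigenvalue $E_i$, and
\[
E_i=t(\omega_iw-1)+O\left(\frac tw\right),\qquad \log s_i(T)=-E_i+O\left(\frac tw\right).
\]
For $i\le k$ and suitable choices of signs, the corresponding unit eigenvectors of $\cH$ and of $TT^*$ both equal $\psi_{i,w}+O(w^{-2})$.
\end{lemma}

\begin{proof}
With $x=(g+1)/w$ we have $\frac12(1-q^{2g})=twx-t+O(t^2w^2x^2)$, and $t^2w^2\le t/w$ by \eqref{sizes}. Since $\psi_i(0)=0$, Taylor's formula gives, for fixed $i$,
\begin{equation}\label{quasi}
\cH\psi_{i,w}=t(\omega_iw-1)\psi_{i,w}+O\left(\frac tw\right).
\end{equation}
The essential spectrum of $\cH$ lies in $[\frac12,\infty)$, and $tw\le w^{-2}$. Hence $\cH$ has an eigenvalue within $O(t/w)$ of each $t(\omega_iw-1)$. To identify it as $E_i$, it suffices to show that the eigenvalues, counted with multiplicity, satisfy $\liminf E_i/(tw)\ge\omega_i$ for every fixed $i$ along any sequence of parameters with $w\to\infty$.

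To each of the first $i$ orthonormal eigenvectors $f$, associate the piecewise linear function with value $w^{1/2}f(g)$ at $(g+1)/w$ for $g\ge-1$. Its Dirichlet integral is $w^2\|\nabla f\|^2=O(1)$. The potential $(1-q^{2g})/(2tw)$ is increasing and converges locally uniformly to $x$, so the mass of $f$ beyond $x=R$ is eventually $O(1/R)$. By Rellich's theorem, a subsequence of these functions converges in $L^2(0,\infty)$ to $i$ orthonormal functions vanishing at $0$. By lower semicontinuity, the quadratic form of $-\frac{d^2}{dx^2}+x$ is at most $\liminf E_i/(tw)$ on the unit sphere of their span. The min-max principle gives the claim.

On the span of the first $i$ right singular vectors of $T$ the map $K$ is injective. Its image therefore contains some $f\neq0$ with $\langle\cH f,f\rangle\ge E_i\|f\|^2$, and Lemma \ref{energy} yields $s_i(T)\le e^{-E_i}$. Conversely, by \eqref{KK},
\[
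TT^*-(I-2\cH)=2tw^3\big((I-D)\nabla^*\nabla+D\nabla^*\nabla(I-D)\big).
\]
Both terms in the bracket send $\psi_{i,w}$ to a vector of norm $O(tw\cdot w^{-2})$. By \eqref{quasi}, $TT^*$ thus has an eigenvalue $1-2E_l+O(t/w)$ for each $l\le i$. These are distinct, which gives the lower bound for $s_i(T)$. Finally, the statement on eigenvectors follows because the residuals are $O(t/w)$ and the spectral gaps are $\gg tw$.
\end{proof}

Restoring the index, we put
\[
\rho_j:=\|\bT_j\|,\qquad\rho(B,A):=\prod_{B<j\le A}\rho_j,\qquad\Psi_j:=\psi_{1,w_j}\wedge\cdots\wedge\psi_{k,w_j}.
\]
The numbers $\rho_j\le1$ do not depend on the boundary. By Lemma \ref{spectrum},
\begin{equation}\label{rho}
\log\rho_j=-\Omega_ktw_j+\frac{k(k+1)}2t+O\left(\frac t{w_j}\right)\qquad(1\le j\le J).
\end{equation}
Moreover, the largest singular value of $\bT_j$ is simple, with left singular vector $\pm\Psi_j+O(1/w_j)$. We also note that $\Psi_{j+r}=\Psi_j+O(t|r|)$ for $t|r|\le1$, and that the part of $\Psi_j$ with $g_k\gg w_j^{9/8}$ has norm $O(1/w_j)$.

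Consider a sequence of non-zero vectors with $V_{j-1}=\bT_jV_j$ for some boundary. We call $j$ \emph{good} if $V_j/\|V_j\|$ lies within $w_j^{-1/4}$ of $\Psi_j$ or of $-\Psi_j$, and \emph{bad} otherwise. The \emph{loss} between $B$ and $A$ is
\[
\cE(B,A):=\log\frac{\rho(B,A)\|V_A\|}{\|V_B\|}.
\]
It is non-negative and additive over adjacent intervals.

\begin{corollary}\label{stability}
If $0\le B<A\le J$, $t(A-B)\le1$, and $\cE(B,A)\le k+1$, then $[B,A)$ contains $O(t^{-1}w_A^{-1/2})$ bad indices.
\end{corollary}

\begin{proof}
By Lemma \ref{spectrum}, the second singular value of $\bT_j$ is at most $\rho_je^{-ctw_j}$ for some $c>0$. Let $\eta_j$ be the norm of the component of $V_{j-1}/\|V_{j-1}\|$ orthogonal to the first left singular vector. Then
\[
e^{2\cE(j-1,j)}\ge1+\eta_j^2\left(e^{2ctw_j}-1\right),
\]
and so $\sum_{B<j\le A}\eta_j^2\ll1/(tw_A)$. If $j-1$ is bad, then $\eta_j\gg w_A^{-1/4}$.
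\end{proof}

\subsection{Evaluation of sums}
We have $w_j=\frac12t^{-1/3}\cosh(\frac t2(j-\frac12))^{-2/3}$, and
\[
2\int_0^\infty\cosh(x)^{-\frac23}\,dx=\frac{\sqrt\pi\,\Gamma\left(\frac13\right)}{\Gamma\left(\frac56\right)}=:\beta .
\]
By \eqref{sizes}, both $\sum_{j>J}tw_j$ and $\sum_{1\le j\le J}t/w_j$ are $O(1)$. Summing \eqref{rho} and using \eqref{Jsize}, we obtain
\begin{equation}\label{total}
\left(t^{\frac k3}\rho(0,J)\right)^2\asymp t^{-\frac{k(3k+1)}3}\exp\left(-\beta\,\Omega_k\,t^{-\frac13}\right).
\end{equation}
We also need that $H(j)$ is equidistributed modulo $1$.

\begin{lemma}\label{equi}
Let $G$ be $1$-periodic with variation $O(1)$ on a period. For $c\in\R$ and $0\le B<A$,
\[
\sum_{B\le j<A}G(H(j)+c)=(A-B)\int_0^1G(x)\,dx+O\left(\frac1{p_A}+H(B)-H(A)\right).
\]
\end{lemma}

\begin{proof}
We may assume that $G$ has mean zero, so that it has a bounded primitive $G_1$. Put $x_j:=H(j)+c$. Then $G(x_j)$ differs from $(G_1(x_j)-G_1(x_{j+1}))/p_{j+1}$ by at most the variation of $G$ on $[x_{j+1},x_j]$. As $1/p_j$ is increasing, partial summation gives the claim.
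\end{proof}

\subsection{Discrete log-concavity}
We call $F:\Z^d\to[0,\infty)$ \emph{midpoint log-concave} if
\[
F(x)F(y)\le F\left(\left\lfloor\frac{x+y}2\right\rfloor\right)F\left(\left\lceil\frac{x+y}2\right\rceil\right)
\]
for all $x,y$, where we round each coordinate. We require the following inequality.

\begin{lemma}[Theorem 1.4 of \cite{KL}]\label{KLlemma}
Suppose that the finitely supported functions $f_1,\dots,f_4:\Z\to[0,\infty)$ satisfy
$f_1(x)f_2(y)\le f_3(\lfloor\frac{x+y}2\rfloor)f_4(\lceil\frac{x+y}2\rceil)$ for all $x,y\in\Z$. Then
\[
\sum_xf_1(x)\sum_xf_2(x)\le\sum_xf_3(x)\sum_xf_4(x).
\]
\end{lemma}

In \cite{KL} this is stated for positive functions. To allow zeros, add $\varepsilon^32^{-|x|}$ to $f_1,f_2$ and $\varepsilon2^{-|x|}$ to $f_3,f_4$, and let $\varepsilon\to0$. Lemma \ref{KLlemma} shows that midpoint log-concavity is preserved under summation over one coordinate, as long as the sums are finite.

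The next lemma allows us to average boundaries. Similar balancing arguments appear in the work of Hajek \cite{Ha} and of Lam, Postnikov, and Pylyavskyy \cite{LPP}.

\begin{lemma}\label{average}
Let $0\le B<A$, and let $U_A$ and $U_B$ be the vectors \eqref{defU} of a fixed partition. For any boundary $h$ on $[B,A]$, put
\[
Z(h):=\frac{\langle U_B,\bT_{B+1}\cdots\bT_AU_A\rangle}{\|U_B\|\,\|U_A\|},
\]
where the operators are formed with $h$. If the boundaries $h_0,\dots,h_{R-1}$ have arithmetic mean $\bar h$, then there exists $\theta\in[0,1)$ such that
\[
Z\left(\left\lfloor\bar h+\theta\right\rfloor\right)\ge\min_rZ(h_r).
\]
\end{lemma}

\begin{proof}
Exponentials of affine functions are midpoint log-concave. So are the indicator functions of the conditions $x_a-x_b\ge c$ and $x_a=c$ with $c\in\Z$, and so are products of midpoint log-concave functions. In the variables $x_i(l):=h_\lambda(l)-g_i(l)$, the weight of a path in \eqref{defU} is such a product, and only finitely many variables are not fixed. By Lemma \ref{KLlemma}, $U_j$ is midpoint log-concave in $x(j)$, and hence in $g$.

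If $U$ is midpoint log-concave on $\Z^k$, then so is $(y,x)\mapsto U(y-x_1,\dots,y-x_k)$ on $\Z^{k+1}$. Indeed, put $g_i:=y-x_i$ and $g_i':=y'-x_i'$. The two rounded midpoints of $(y,x)$ and $(y',x')$ give the arguments $\lfloor\frac{g+g'}2\rfloor$ and $\lceil\frac{g+g'}2\rceil$, in an order determined by the parity of $y+y'$. Now expand $Z(h)$ by \eqref{entries} as a sum over the variables $x_i(l):=h(l)-g_i(l)$, and set $Z(h):=0$ if $h$ is not a boundary. The summand is midpoint log-concave in $(h,x)$, and thus $Z$ is midpoint log-concave in $h$.

For $r<r'$, replacing $(h_r,h_{r'})$ by $(\lfloor\frac{h_r+h_{r'}}2\rfloor,\lceil\frac{h_r+h_{r'}}2\rceil)$ preserves $\bar h$ and does not decrease $\prod_rZ(h_r)$. A non-trivial replacement either decreases $\sum_{r,j}h_r(j)^2$, or preserves it and increases $\sum_{r,j}rh_r(j)$. After finitely many replacements we therefore have $h_0\le\cdots\le h_{R-1}\le h_0+1$. This forces $h_r=\lfloor\bar h+r/R\rfloor$, and the lemma follows.
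\end{proof}

\section{Asymptotic behavior along a nearly straight boundary}\label{secstraight}

The bound $\|\bT_{B+1}\cdots\bT_A\|\le\rho(B,A)$ holds for every boundary. We now improve it on short intervals on which $h$ is close to a rounded translate of $H$.

\begin{theorem}\label{straight}
Let $0\le B<A\le J$, and put $M:=A-B$, $p:=p_A$, $w:=w_A$, and $N:=pM$. Suppose that $1\le N\le w^{1/4}$, and that the boundary satisfies
\[
h(j)=\lfloor H(j)+c+\varepsilon_j\rfloor,\qquad|\varepsilon_j|\le\varepsilon\qquad(B\le j\le A)
\]
for some $c\in\R$. Then
\[
\|\bT_{B+1}\cdots\bT_A\|\le\rho(B,A)\exp\left(-tM\left(\frac k3-O\left(\varepsilon+p+N^{-\frac1{16}}\right)\right)\right).
\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<\frac12$ and that $N$ is large. Note that $tM\ll Nw^{-3}$, so that $w_j=w+O(1/w)$ on $[B,A]$. Let $\cH$ and $E_i$ be those of the step $A$, and let $v_i=\psi_{i,w}+O(w^{-2})$ be the eigenvectors of $\cH$. Fix $i\le k$, and let $s$ be the $i$th singular value of $T_{B+1}\cdots T_A$. The norm of a $k$th exterior power is the product of the first $k$ singular values. By Lemma \ref{spectrum} and \eqref{rho}, it thus suffices to prove that
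\begin{equation}\label{goal}
-\log s\ge ME_i+tM\left(\frac13-O\left(\varepsilon+p+N^{-\frac1{16}}\right)\right).
\end{equation}
For this we may assume that $-\log s\le M(E_i+t)$.

\smallskip
\emph{Step 1: Comparison with $v_i$.}
Choose a unit vector $u$ in the span of the first $i$ right singular vectors such that $f_{A-1}:=K_Au$ is orthogonal to $v_1,\dots,v_{i-1}$. Put $f_{j-1}:=K_jDf_j$ for $B<j<A$. Then
\[
1\ge\|f_j\|\ge\|Df_B\|\ge s=1-O\left(Nw^{-2}\right).
\]
Write
\[
f_j=\sum_{l\le i}c_{l,j}v_l+z_j,\qquad z_j\perp v_1,\dots,v_i,
\]
and define $X_j\ge0$ by $tX_j^2:=\langle(\cH-E_i)z_j,z_j\rangle$. Since $E_{i+1}-E_i\gg tw\gg E_i$, we have $\langle\cH z_j,z_j\rangle\ll tX_j^2$. Hence
\begin{equation}\label{zbounds}
\|z_j\|\ll w^{-\frac12}X_j,\qquad\|\nabla z_j\|\ll w^{-\frac32}X_j,\qquad|z_j(g)|\ll w^{-\frac32}X_j\sqrt{g+1}.
\end{equation}

From $\|\nabla\psi_{l,w}\|\ll1/w$ and $\|(I-D)\psi_{l,w}\|\ll tw$ we obtain
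\[
\langle f_{j-1}-f_j,\psi_{l,w}\rangle\ll\frac{a_j+p}w+tw.
\]
As $\sum_ja_j\ll N$, each $c_{l,j}$ varies by $O(N/w)$ over the whole interval. In particular $c_{l,j}\ll N/w$ for $l<i$. Since $w_j\ge w$ for $B<j\le A$, Lemma \ref{energy} gives
\begin{equation}\label{excess}
-\log s\ge\sum_{B\le j<A}\frac{\langle\cH f_j,f_j\rangle}{\|f_j\|^2}\ge ME_i+t\sum_{B\le j<A}X_j^2-O\left(\frac{tMN^2}w\right).
\end{equation}
Thus $\sum_jX_j^2\ll M$. At an index with $X_j\ll1$ we have $c_{i,j}^2=1+O(1/w)$. After changing the sign of $u$ if necessary, we get $c_{i,j}=1+O(N/w)$ for all $j$. Because $\psi_l(x)=x+O(x^2)$, it follows that
\begin{equation}\label{local}
w^{\frac32}f_j(g)=g+1+w^{\frac32}z_j(g)+O\left(w^{-\frac12}(g+1)^2\right)\qquad(g\ge0).
\end{equation}

\smallskip
\emph{Step 2: A sharp bound for $z_j(0)$.}
Let $\chi(g):=\max(1-g/w,0)$ for $g\ge0$. Then $\langle\cH\chi,\chi\rangle=tw^3(1+O(1/w))$, and by \eqref{zbounds}
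\[
\langle(\cH-E_i)z_j,\chi\rangle=tw^3z_j(0)+O(twX_j).
\]
On the orthogonal complement of $v_1,\dots,v_i$ we have $0\le\cH-E_i\le\cH$. Projecting $\chi$ onto this space and applying the Cauchy--Schwarz inequality, we see that the square of the left-hand side is at most $tX_j^2\langle\cH\chi,\chi\rangle$. Therefore
\begin{equation}\label{trace}
w^{\frac32}|z_j(0)|\le X_j\left(1+O\left(w^{-\frac12}\right)\right).
\end{equation}

\smallskip
\emph{Step 3: The value of $z_j(0)$.}
Put $y_j:=H(j)+c-h(j)\in[-\varepsilon,1+\varepsilon]$ and $m:=\lceil M/\sqrt N\rceil$. Fix $j$ with $B\le j<A-m$. Let $b_l\in\{0,1\}$ be independent with mean $p_l$, and consider the walk
\[
\xi_j:=0,\qquad\xi_l:=\xi_{l-1}-a_l+b_l\qquad(j<l\le j+m).
\]
Let $\mathcal S$ be the event that it stays non-negative. The sum $Y:=\sum_{j<l\le j+m}b_l$ bounds the walk from above, and it has mean and variance $\asymp\sqrt N$. Iterating the definition of $f_j$ gives
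\begin{equation}\label{FK}
f_j(0)=\E\left[q^{\xi_{j+1}+\cdots+\xi_{j+m}}f_{j+m}(\xi_{j+m});\mathcal S\right]=\E\left[f_{j+m}(\xi_{j+m});\mathcal S\right]+O\left(Nw^{-3}\right),
\end{equation}
where we used that $|f_{j+m}|\le1$ and $tm\,\E[Y]\ll Nw^{-3}$.

The process $\xi_l+y_l$ has increments $b_l-p_l$, so it is a martingale. When $\xi_l$ first becomes negative, we have $\xi_l=-1$ and $a_l=1$. At that time $y_l=y_{l-1}+1-p_l\ge1-p_l-\varepsilon$, and hence $\xi_l+y_l=O(\varepsilon+p)$. Optional stopping yields
\begin{equation}\label{stop}
\E\left[\xi_{j+m}+y_{j+m};\mathcal S\right]=y_j+O(\varepsilon+p).
\end{equation}
In particular $\E[\xi_{j+m}+1;\mathcal S]\ll1$. A sum of independent Bernoulli variables of variance $\sigma^2$ takes each value with probability $O(1/\sigma)$, as one sees by Fourier inversion. Distinguishing whether or not $\xi_{j+m}\le N^{1/8}$, we get $\PP(\mathcal S)\ll N^{-1/8}$. By the Cauchy--Schwarz inequality,
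\[
\E\left[\sqrt{\xi_{j+m}+1};\mathcal S\right]\ll N^{-\frac1{16}}.
\]
Also $\E[(\xi_{j+m}+1)^2;\mathcal S]\ll N$. We now insert \eqref{local} into both sides of \eqref{FK}. With \eqref{zbounds} and \eqref{stop}, this gives
\begin{equation}\label{zvalue}
w^{\frac32}z_j(0)=y_j-1+O\left(\varepsilon+p+(1+X_{j+m})N^{-\frac1{16}}\right).
\end{equation}

Finally, $y_j$ equals the fractional part of $H(j)+c$ whenever the latter lies in $(\varepsilon,1-\varepsilon)$. We apply Lemma \ref{equi} to the function which equals $(1-x)^2$ on this interval and vanishes on the rest of $[0,1)$. Its error term is $O(M/N+pM)$. Combining this with \eqref{trace}, \eqref{zvalue}, and $\sum_jX_j\ll M$, we find that
\[
\sum_{B\le j<A}X_j^2\ge M\left(\frac13-O\left(\varepsilon+p+N^{-\frac1{16}}\right)\right).
\]
Now \eqref{goal} follows from \eqref{excess}.
\end{proof}

\section{The upper bound for $M_k(n)$}\label{secupper}

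In this section $\lambda$ is an arbitrary partition and $h:=h_\lambda$. Losses and good indices refer to the sequence $U_j$. Put $L:=\lfloor1/t\rfloor$. The upper bound rests on the following lemma, which we prove after deducing the bound from it.

\begin{lemma}\label{block}
If $L\le B_0$ and $A_0:=B_0+L\le J-L$, then, uniformly in $\lambda$,
\[
\cE(B_0,A_0)\ge\frac k3-O\left(p_{A_0}+w_{A_0}^{-\frac1{256}}\right).
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
We apply Lemma \ref{block} with $B_0=L,2L,\dots$. By \eqref{Jsize} there are $\log(1/t)+O(1)$ such blocks. By \eqref{sizes} the error terms are bounded by two geometric series, with sum $O(1)$. Since $\|U_J\|\le1$ and $\rho_1\asymp1$, we obtain
\[
\|U_1\|\ll t^{\frac k3}\rho(0,J).
\]
The same bound holds for $\|U_1'\|$. For $|\lambda|=n$, Lemma \ref{transfer} and \eqref{total} thus give
\begin{equation}\label{upper}
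S_k(\lambda)\ll t^{-\frac{k(3k+1)}3}\exp\left(ktn+\frac{k\pi^2}{6t}-\beta\,\Omega_k\,t^{-\frac13}\right).
\end{equation}
It remains to choose $t=\pi/\sqrt{6n}$, for which $\beta t^{-1/3}=Cn^{1/6}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
Write $p:=p_{A_0}$, $w:=w_{A_0}$, $\delta:=w^{-1/4}$, and $\cE:=\cE(B_0,A_0)$. We may assume that $\cE\le k$. By Corollary \ref{stability}, $[B_0,A_0)$ contains $O(\delta^2L)$ bad indices. Note that $pL\asymp w^3$.

Put $\widehat U_j:=U_j/\|U_j\|$, and let $\Xi_j$ be its restriction to $g_k\le w^{9/8}$. For good $j$ we have $\Xi_j=\widehat U_j+O(\delta)$. Hence for good indices $B<A$ in $[B_0,A_0)$,
\begin{equation}\label{pairing}
\langle\Xi_B,\bT_{B+1}\cdots\bT_A\Xi_A\rangle\ge\rho(B,A)e^{-\cE-O(\delta)}.
\end{equation}

\smallskip
\emph{Step 1: Between good indices, $h$ follows $H$.}
For such $B$ and $A$, put
\[
v:=H(B)-H(A),\qquad\Delta:=h(B)-h(A)-v.
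\]
For $|r|\le L$, let $\bT^{(r)}$ be the product $\bT_{B+1}\cdots\bT_A$ with each $p_j$ replaced by $p_{j+r}$ and with the steps $a_j$ unchanged. This replacement multiplies $p_j^b(1-p_j)^{1-b}$ by
\[
\frac{e^{-trb}}{1-p_j+p_je^{-tr}}=\exp\left(-tr(b-p_j)+O\left(t^2r^2p_j\right)\right).
\]
Along every path which contributes to the entry $(g,g')$, the variables $b_i$ in \eqref{entries} have total sum $k(h(B)-h(A))+[g']-[g]$. Since all terms are non-negative, we obtain
\begin{equation}\label{tilt}
\langle\Xi_B,\bT^{(r)}\Xi_A\rangle=\langle\Xi_B,\bT^{(0)}\Xi_A\rangle\exp\left(-ktr\Delta+O\left(t^2r^2v+t|r|w^{\frac98}\right)\right).
\end{equation}
On the other hand, \eqref{rho} gives
\begin{equation}\label{rhoshift}
\|\bT^{(r)}\|\le\rho(B+r,A+r)=\rho(B,A)e^{O(t|r|w)},
\end{equation}
because the two products differ in at most $2|r|$ factors. Choose $r$ with $r\Delta\le0$ and $t|r|\asymp(w^{9/8}+\sqrt v)^{-1}$. This is possible since $v\ll w^3\le1/t$. Comparing \eqref{pairing}, \eqref{tilt}, and \eqref{rhoshift}, we conclude that
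\begin{equation}\label{apriori}
\Delta\ll w^{\frac98}+\sqrt v\ll w^{\frac32}.
\end{equation}

\smallskip
\emph{Step 2: Averaging translates of $h$.}
Let $m:=\lceil w^{5/4}/p\rceil$, so that $tm\ll w^{-7/4}$. We now fix good indices
\[
B\in[B_0,B_0+\delta L],\qquad A\in[A_0-3\delta L,A_0-2\delta L],\qquad A^*\in[A_0-\delta L,A_0)
\]
such that $[B,B+m)$ and $[A,A+m)$ each contain $O(\delta m)$ bad indices. These exist by averaging, as there are only $O(\delta^2L)$ bad indices in total. Let $\mathcal R$ be the set of $0\le r<m$ for which both $B+r$ and $A+r$ are good. Then $|\mathcal R|=m(1-O(\delta))$.

For $r\in\mathcal R$ consider the boundary $h_r(j):=h(j+r)$ on $[B,A]$. The product $\bT_{B+1}\cdots\bT_A$ formed with $h_r$ has norm at most $\rho(B,A)$. It coincides with the operator $\bT^{(-r)}$ of Step 1 for the pair $B+r,A+r$. By \eqref{apriori}, the exponent in \eqref{tilt} is then
\[
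\ll w^{-\frac74+\frac32}+w^{-\frac72+3}+w^{-\frac74+\frac98}\ll\delta .
\]
The unit vectors $\widehat U_B$ and $\widehat U_{B+r}$ are non-negative, and each is within $O(\delta)$ of $\pm\Psi_B$. The signs must therefore agree, and $\Xi_{B+r}=\widehat U_B+O(\delta)$. The same holds at $A$. In the notation of Lemma \ref{average}, \eqref{pairing}, \eqref{tilt}, and \eqref{rhoshift} now give $Z(h_r)\ge\rho(B,A)e^{-\cE-O(\delta)}$ for all $r\in\mathcal R$. Let $\bar h$ be the mean of these $h_r$. By Lemma \ref{average}, there exists $\theta$ with
\begin{equation}\label{Zlower}
Z\left(\left\lfloor\bar h+\theta\right\rfloor\right)\ge\rho(B,A)e^{-\cE-O(\delta)}.
\end{equation}

\smallskip
\emph{Step 3: The average is nearly straight.}
We claim that $\bar a_j:=\bar h(j-1)-\bar h(j)$ satisfies
\begin{equation}\label{variation}
\sum_{B<j\le A}|\bar a_j-p_j|\ll w^{3-\frac18}.
\end{equation}
For every $0\le r<m$, monotonicity of $h$ and \eqref{apriori} give
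\begin{equation}\label{rise}
\sum_{B<j\le A}a_{j+r}\le h(B)-h(A^*)=\sum_{B<j\le A}p_j+O\left(\delta w^3\right)\ll w^3.
\end{equation}
Consider the complete average
\[
a_j^*:=\frac1m\sum_{0\le r<m}a_{j+r}=\frac{h(j-1)-h(j-1+m)}m .
\]
By \eqref{rise} and the size of $\mathcal R$, we have
\[
\sum_j|\bar a_j-a_j^*|\ll\delta w^3,\qquad\sum_j(a_j^*-p_j)\le O\left(\delta w^3\right).
\]
If $j-1$ and $j-1+m$ are good, then \eqref{apriori} with $v\asymp w^{5/4}$ gives $a_j^*=p_j+O(pw^{-1/8})$. For the remaining $O(\delta^2L)$ indices we use $a_j^*\ge0$. Hence $\sum_j\max(p_j-a_j^*,0)\ll w^{3-1/8}$. As $|x|=x+2\max(-x,0)$, this proves \eqref{variation}.

Split $(B,A]$ into consecutive intervals of lengths $M\asymp w^{1/16}/p$. On each of them, Theorem \ref{straight} applies to the boundary $\lfloor\bar h+\theta\rfloor$, with $N\asymp w^{1/16}$ and with $\varepsilon$ equal to the sum of $|\bar a_j-p_j|$ over that interval. By \eqref{variation}, the quantities $tM\varepsilon$ have total sum $O(w^{-1/16})$. Since $t(A-B)=1-O(\delta)$, multiplying the norm bounds gives
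\[
Z\left(\left\lfloor\bar h+\theta\right\rfloor\right)\le\rho(B,A)\exp\left(-\frac k3+O\left(p+w^{-\frac1{256}}\right)\right).
\]
Comparison with \eqref{Zlower} finishes the proof.
\end{proof}

\section{The lower bound for $M_k(n)$}\label{seclower}

Let $\lambda_t$ be the self-conjugate partition with diagonal lengths
\[
h(j):=\lfloor H(|j|)\rfloor\qquad(j\in\Z).
\]
In this section, all operators and vectors are formed with $\lambda_t$. For $j\geq 0$ we write $\theta_j:=H(j)-h(j)$. Lemma \ref{equi} and \eqref{sizes} give
\begin{equation}\label{thetasum}
\sum_{0\le j<A}\theta_j=\frac A2+O\left(\frac1t\right)\qquad(A\le J).
\end{equation}
The following lemma shows that $\lambda_t$ loses no more than Lemma \ref{block} requires. Its proof is again postponed.

\begin{lemma}\label{lowerlemma}
For the partition $\lambda_t$ we have $\|U_0\|\gg t^{k/3}\rho(0,J)$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
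We have $\sum_{j\ge J}\theta_j\le\sum_{j\ge J}H(j)\ll1/t$. By \eqref{Jsize} and \eqref{thetasum},
\[
|\lambda_t|=2\sum_{j\ge1}\left(j-\frac12\right)p_j-\theta_0-2\sum_{j\ge1}\theta_j=\frac{\pi^2}{6t^2}-\frac1t\log\frac1t+O\left(\frac1t\right).
\]
Given a large $n$, choose a small $t$ with
\[
\frac{\pi^2}{6t^2}-\frac1t\log\frac1t+\frac{c_0}t=n,
\]
where $c_0$ exceeds the last implied constant. Then $n-O(1/t)\le|\lambda_t|\le n$. Adding cells to the first row does not decrease $S_k$. Thus Lemma \ref{transfer}, Lemma \ref{lowerlemma}, and \eqref{total} show that $M_k(n)$ is at least a constant multiple of the right-hand side of \eqref{upper}. Finally,
\[
tn+\frac{\pi^2}{6t}\ge\pi\sqrt{\frac{2n}3},\qquad t=\frac\pi{\sqrt{6n}}\left(1+O\left(\frac{\log n}{\sqrt n}\right)\right),
\]
so that $\beta t^{-1/3}=Cn^{1/6}+o(1)$. This gives the claim.
\end{proof}

To prove Lemma \ref{lowerlemma}, we construct an approximate solution of the recursion. Put
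\[
d_j:=kt\left(\frac56-\theta_{j-1}\right).
\]

\begin{lemma}\label{propagate}
Let $0\le B<A\le J$ and $t(A-B)\le\gamma\le1$. If the unit vector $V\in\ell^2(\cG)$ lies within $w_A^{-1/4}$ of $\pm\Psi_A$, then
\[
\|\bT_{B+1}\cdots\bT_AV\|=\rho(B,A)\exp\Bigg(-\sum_{B<j\le A}d_j\Bigg)\left(1+O\left(w_A^{-\frac14}+\sqrt\gamma\,p_A\right)\right).
\]
\end{lemma}

\begin{proof}
For $1\le i\le k$ define
\[
\varphi_{i,j}(x):=\psi_i(x)\left(1+\frac{x(\omega_i-x)}{6w_j}\right),\qquad
F_{i,j}(g):=w_j^{-\frac12}\varphi_{i,j}\left(\frac{g+\theta_j}{w_j}\right)\quad(g\ge0).
\]
If $a_j=0$, let $\widetilde F_{i,j}:=F_{i,j}$. If $a_j=1$, let $\widetilde F_{i,j}$ be the extension of $F_{i,j}$ to $g=-1$ by the same formula. In this case $\theta_j\ge1-p_j$, so the added entry is $O(p_jw_j^{-3/2})$.

Fix $i$ and $j$, drop them from the notation where convenient, and put $x:=(g+\theta_{j-1})/w_j$. Since $a_j=p_j+\theta_j-\theta_{j-1}$, we have for all $g\ge0$
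\[
w^{\frac12}e^{-t\theta_{j-1}}\big(T_j\widetilde F_{i,j}\big)(g)=e^{-twx}\left((1-p)\varphi\left(x-\frac pw\right)+p\,\varphi\left(x+\frac{1-p}w\right)\right).
\]
The second, third, and fourth central moments of a Bernoulli variable with mean $p$ are $2tw^3$, $2tw^3(1-2p)$, and $O(tw^3)$. By Taylor's formula, the right-hand side equals
\begin{equation}\label{expand1}
\varphi+tw\left(\varphi''-x\varphi\right)+\frac t3\varphi'''+O\left(\left(\frac tw+tp\right)e^{-x}\right).
\end{equation}
Moreover, $w_{j-1}/w_j=1+\frac t3+O(tp+t^2)$. Hence $w^{1/2}e^{-\omega tw+t/6}F_{i,j-1}(g)$ equals
\begin{equation}\label{expand2}
\varphi-\omega tw\varphi-\frac t3x\varphi'+O\left(\left(\frac tw+tp\right)e^{-x}\right).
\end{equation}
The Airy equation gives
\[
w\left(\varphi''-(x-\omega)\varphi\right)=-\frac13\left(\psi+(2x-\omega)\psi'\right)=-\frac13\left(\psi'''+x\psi'\right),
\]
so \eqref{expand1} and \eqref{expand2} agree up to their error terms. We have shown that
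\[
T_j\widetilde F_{i,j}=e^{-\omega_itw_j+\frac t6+t\theta_{j-1}}F_{i,j-1}+O\left(\frac t{w_j}+tp_j\right).
\]

Let $\Phi_j:=F_{1,j}\wedge\cdots\wedge F_{k,j}=\Psi_j+O(1/w_j)$, and write
\[
\widetilde F_{1,j}\wedge\cdots\wedge\widetilde F_{k,j}=\Phi_j+\Theta_j .
\]
Then $\Theta_j$ is orthogonal to $\ell^2(\cG)$, and $\|\Theta_j\|\ll a_jp_jw_j^{-3/2}$. By \eqref{rho},
\[
\rho_j^{-1}e^{d_j}\,\bT_j(\Phi_j+\Theta_j)=\Phi_{j-1}+O\left(\frac t{w_j}+tp_j\right).
\]
Put $Y_A:=\pm V$, with the sign for which $Y_A$ is close to $\Psi_A$, and $Y_{j-1}:=\rho_j^{-1}e^{d_j}\bT_jY_j$. As $Y_j-\Phi_j$ is orthogonal to $\Theta_j$, we get
\[
\|Y_{j-1}-\Phi_{j-1}\|\le e^{kt}\left(\|Y_j-\Phi_j\|^2+\|\Theta_j\|^2\right)^{\frac12}+O\left(\frac t{w_j}+tp_j\right).
\]
We iterate this inequality and use that $\sum_{B<j\le A}a_j\ll1+\gamma w_A^3$. The result is
\[
\|Y_B-\Phi_B\|\ll w_A^{-\frac14}+\Bigg(\sum_{B<j\le A}\|\Theta_j\|^2\Bigg)^{\frac12}+\gamma p_A\ll w_A^{-\frac14}+\sqrt\gamma\,p_A.
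\]
The lemma follows since $\|\Phi_B\|=1+O(1/w_A)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lowerlemma}]
Fix $\gamma$ so small, and then $W$ so large, that the $O$-term in Lemma \ref{propagate} is at most $\frac12$ in absolute value, and that the number of bad indices in Corollary \ref{stability} is at most $\gamma/(4t)$. In the rest of the proof, constants may depend on $\gamma$ and $W$.

We first find a starting vector. Since $p_j\asymp t$ for $j=J-O(1/t)$, there is an index $A_1\le J$ with $J-A_1\ll1/t$ and $\theta_{A_1}\ge\frac12$. Then $h$ is constant on an interval $[A_1,A_1+c/t]$ with $c\gg1$. Moreover, $w_{A_1}^{9/8}\le h(A_1)\ll1$ by \eqref{sizes}. We claim that
\begin{equation}\label{start}
U_{A_1}(g)\gg1\qquad\text{for all $g\in\cG$ with $g_k\le w_{A_1}^{9/8}$.}
\end{equation}
Indeed, the $i$th walk in \eqref{defU} must have exactly $x_i:=h(A_1)-g_i+i-1$ indices $l>A_1$ with $b_{i,l}=1$, and $h(A_1)\ge x_1\ge\cdots\ge x_k\ge0$. Divide $(A_1,A_1+c/t]$ into $k$ intervals of length $\asymp1/t$. Place the indices of the $k$th walk in the first interval, those of the $(k-1)$st walk in the second, and so on. All these configurations contribute to $U_{A_1}(g)$. There are $\gg t^{-\sum x_i}$ of them, and each has probability $\gg t^{\sum x_i}$. Each also satisfies $\sum_{l\ge A_1}[g(l)]\le k\sum_{l\ge A_1}H(l)\ll1/t$. This proves \eqref{start}.

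Since $\bT_{A_1}$ has non-negative entries, its first left singular vector may be chosen non-negative. Restrict it to $g_k\le w_{A_1}^{9/8}$ and normalize, and call the result $V_{A_1}$. Set $V_{j-1}:=\bT_jV_j$. The index $A_1$ is good for this sequence. By \eqref{start} and positivity, we have $U_j\gg V_j\ge0$ entrywise for all $j\le A_1$.

Suppose that $A_\nu$ is good and $A_\nu>\gamma/t$. By Lemma \ref{propagate}, the loss of the sequence $V_j$ between $A_\nu-\lfloor\gamma/t\rfloor$ and $A_\nu$ is at most $k+\log2$. Corollary \ref{stability} then provides a good index $A_{\nu+1}$ with
\[
\frac\gamma{2t}\le A_\nu-A_{\nu+1}\le\frac\gamma t .
\]
Once $A_\nu\le\gamma/t$, we put $A_{\nu+1}:=0$ and stop. Now apply Lemma \ref{propagate} to each interval $(A_{\nu+1},A_\nu]$. The error terms are at most $\frac12$ in absolute value, and by \eqref{sizes} their absolute values have sum $O(1)$. Therefore
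\[
\|U_0\|\gg\|V_0\|\gg\rho(0,A_1)\exp\Bigg(-\sum_{1\le j\le A_1}d_j\Bigg).
\]
We have $\rho(0,A_1)\ge\rho(0,J)$. By \eqref{Jsize} and \eqref{thetasum},
\[
\sum_{1\le j\le A_1}d_j=ktA_1\left(\frac56-\frac12\right)+O(1)=\frac k3\log\frac1t+O(1).
\]
This proves the lemma, and with it Theorem \ref{main}.
\end{proof}

\end{document}
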